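\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newcommand{\td}{\mathrm{d}}
\newcommand{\Ric}{\widetilde{\mathrm{Ric}}}
\newcommand{\Mext}{\mathcal{M}_{\mathrm{ext}}}
\newcommand{\doc}{\mathcal{D}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\bf No stationary solitons in higher dimensional Einstein-Maxwell theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Minkowski spacetime is the only asymptotically flat, stationary, horizonless solution of Einstein-Maxwell theory in $n\geq 5$ dimensions. Arbitrary topology and ergoregions are allowed, and no further symmetry is assumed. This removes the staticity assumption from a theorem of Kunduri and Lucietti and answers a question they raised. For black holes with bifurcate horizons, we bound a weighted magnetic energy by $\Omega\cdot J+\Phi Q$ and deduce that this quantity vanishes only for the Schwarzschild solution. For $n\geq 6$ we also obtain an upper bound on the mass in terms of horizon data alone. In a class of theories which includes five dimensional ungauged supergravity, we show that solitons require a Chern-Simons term.
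\end{abstract}

\vspace{.5cm}

In four dimensions, gravity and electromagnetism cannot form an isolated, smooth equilibrium configuration unless a horizon is present. Results of this kind go back to Lichnerowicz~\cite{Lich}. Five dimensional supergravity behaves very differently. It has large families of solitons, that is, smooth, asymptotically flat, stationary solutions with positive mass and no horizon~\cite{BW, GW}. These `bubbling' spacetimes contain 2-cycles threaded by magnetic flux, and their mass is accounted for by a topological term in the Smarr relation~\cite{GW, KLfirst}.

Although the supergravity action contains a Chern-Simons term, the topological contribution to the mass is already present in pure Einstein-Maxwell theory. The Smarr relation therefore gives no obstruction to solitons in that theory. Two partial obstructions are known. Shiromizu, Ohashi and Suzuki excluded solitons with trivial topology and an everywhere timelike Killing field~\cite{SOS}. Kunduri and Lucietti excluded \emph{static} solitons of any topology~\cite{KL}. They also showed that static black holes carry no magnetic field, which reduces the non-extremal case to the uniqueness theorem of Gibbons, Ida and Shiromizu~\cite{GIS2}; the extremal case was completed in~\cite{Luc}. They left open whether the theory has stationary solitons which are not static, noting that they saw nothing to forbid them (see also~\cite{AKK}).

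In this note we show that there are none, and we obtain corresponding restrictions on magnetic fields outside stationary black holes. For a black hole with horizon cross-sections $S_a$, let $\kappa_a$, $|S_a|$, $\Omega_a$, $J_a$, $\Phi_a$ and $Q_a$ be the surface gravities, areas, angular velocities, angular momenta, electric potentials and electric charges, and set
\be \label{W}
W=\sum_a \left( \Omega_a\cdot J_a+\Phi_a Q_a \right) .
\ee
Our results are as follows. They refer to the domain of outer communication, and their precise hypotheses are (A1)--(A3) below.

\begin{theorem}\label{thm1}
An asymptotically flat, stationary solution of the $n\geq 5$ dimensional Einstein-Maxwell equations with no horizon is Minkowski spacetime.
\end{theorem}

\begin{theorem}\label{thm2}
An asymptotically flat, stationary black hole solution of the $n\geq 5$ dimensional Einstein-Maxwell equations with bifurcate Killing horizons has $W\geq 0$. Equality holds if and only if it is a Schwarzschild solution.
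\end{theorem}

\begin{theorem}\label{thm3}
The ADM mass $M$ of a black hole as in Theorem \ref{thm2} satisfies
\be \label{lower}
M\geq \frac{n-2}{n-3}\sum_a\frac{\kappa_a |S_a|}{8\pi}+W ,
\ee
with equality if and only if it is a Reissner-Nordstr\"om solution. If $n\geq 6$, then also
\be \label{upper}
M\leq \frac{n-2}{n-3}\sum_a\frac{\kappa_a |S_a|}{8\pi}+c_n W , \qquad c_6=3, \qquad c_n=\frac{3n-5}{2(n-3)} \quad (n\geq 7).
\ee
\end{theorem}

In particular, a black hole with a connected horizon, no electric charge and no angular momentum is Schwarzschild. The same holds if every component of the horizon is non-rotating and uncharged. Thus such black holes have no dipole charges of the kind found in~\cite{Emp} and no bubbles in their exterior. The bound \eqref{upper} limits the mass that magnetic fluxes can contribute, whatever the topology.

The proofs have three ingredients. The first is a maximal slice. Chru\'sciel and Wald constructed these in four dimensions~\cite{CW}; we give a proof for $n\geq5$ based on Bartnik's gradient estimate~\cite{Bar}. The second is the integral identity behind the four dimensional staticity theorems of Sudarsky and Wald~\cite{SW1, SW2}, which also underlies the inequalities $W\geq0$ and \eqref{lower}. Their derivation uses a global gauge potential, as does Rogatko's higher dimensional version for the dual field strength~\cite{Rog}. We observe that only the electric scalar potential is needed, so the identity survives in the presence of magnetic flux. The third is a new bound on the magnetic energy, Lemma \ref{lem:mag}, which requires no staticity. It rests on the doubling construction of Bunting and Masood-ul-Alam~\cite{BM}, in the form of Bray's mass-capacity inequality~\cite{Bray}. That inequality has been applied to static vacuum uniqueness by Miao~\cite{Miao}. Recently Huang, Li, Li and Zhu combined it with a continuity method for slices to study stationary vacuum black holes in four dimensions~\cite{HLLZ}.

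We write the field equations for a spacetime $(\mathcal{M},\tilde g)$ with Maxwell field $F$ as
\be \label{FE}
\tilde R_{\mu\nu}=2F_{\mu\rho}F_\nu{}^\rho-\frac{1}{n-2}F_{\rho\sigma}F^{\rho\sigma}\tilde g_{\mu\nu}, \qquad \td F=0, \qquad \td\tilde\star F=0 .
\ee
Throughout, $k=n-3\geq2$ and $\omega$ is the volume of the unit sphere $S^{n-2}$. The notation $O(r^{-b})$ includes the statement that each derivative decays faster by one power of $r$. Our hypotheses are the following.

\begin{itemize}
\item[(A1)] The solution is smooth, and $\mathcal{M}$ is stably causal, so it carries a smooth function $\tau$ with timelike gradient. There is a complete Killing field $\xi$ with $\mathcal{L}_\xi F=0$. There is an asymptotic region $\Mext\cong\mathbb{R}\times\{x\in\mathbb{R}^{n-1}: r=|x|>r_0\}$ in which $\xi=\partial_t$ is future timelike and
\be \label{AF}
\begin{aligned}
\tilde g_{tt}&=-1+\frac{2\mu}{r^k}+O(r^{-k-1}), & \tilde g_{ti}&=O(r^{-k-1}),\\
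\tilde g_{ij}&=\Big(1+\frac{2\mu}{k r^k}\Big)\delta_{ij}+O(r^{-k-1}), \qquad & F_{\mu\nu}&=O(r^{-k-1}).
\end{aligned}
\ee
The ADM mass is $M=(k+1)\omega\mu/8\pi$.

\item[(A2)] The domain of outer communication $\doc=I^+(\Mext)\cap I^-(\Mext)$ is globally hyperbolic. There is a connected spacelike hypersurface $\Sigma_0$, with compact boundary $S$, which is the union of a compact set and $\{t=0\}\subset\Mext$. Its interior lies in $\doc$ and is crossed exactly once, transversally, by each orbit of $\xi$ in $\doc$.

\item[(A3)] If there is no horizon, $S$ is empty. For a black hole, $S$ is non-empty and each component $S_a$ is a bifurcation surface: a Killing field $\chi_a=\xi+\Omega_a\cdot m$, with $\Omega_a$ constant, vanishes on $S_a$. Here $m=(m_1,\dots,m_d)$ generates a torus $G$ of isometries which commute with $\xi$, preserve $F$ and $\Sigma_0$, and rotate the coordinates $x^i$. We allow $G$ to be trivial.
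\end{itemize}

Rotational symmetry is thus assumed only for rotating horizons, where it is expected from the rigidity theorem~\cite{HIW}. We take $G$ trivial if $S$ is empty. The Killing field $\xi$ may be spacelike in parts of $\doc$. At $S_a$ the derivative of $\chi_a$ is a boost of the normal plane with constant parameter $\kappa_a>0$. As a fixed point set of isometries, $S_a$ is totally geodesic.

\begin{remark}
If $S$ is empty, transversality can be arranged starting from any Cauchy surface $\Sigma_0$ of $\doc$ with the stated form (cf.~\cite{CW}). Take a smooth $f$ which rises from $0$ to $1$ across a collar of $\Sigma_0$, has timelike gradient wherever $\td f\neq0$, and depends only on $t$ at large $r$. Let $\phi_\ell$ be the flow of $\xi$. By the definition of $\doc$, locally uniformly, $f\circ\phi_\ell=1$ for large positive $\ell$ and $f\circ\phi_\ell=0$ for large negative $\ell$. Hence $t'=\int_{\mathbb{R}}(f\circ\phi_\ell-1_{\ell>0})\,\td\ell$ is smooth, has timelike gradient, satisfies $\xi(t')=1$, and differs from $t$ by a constant at large $r$. One of its level sets satisfies (A2).
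\end{remark}

By topological censorship $\doc$ is simply connected~\cite{Gal, CGS}. The closed 1-forms $i_\xi F$ and $i_mF$ therefore have global potentials,
\be
i_\xi F=\td\psi, \qquad i_mF=\td\psi_m,
\ee
which we normalise to vanish at infinity, so that $\psi=O(r^{-k})$. We do not assume that $F$ is exact. Since $\chi_a$ vanishes on $S_a$, the function $\psi+\Omega_a\cdot\psi_m$ takes a constant value $\Phi_a$ there. Let $\eta$ and $\nu$ be orthonormal normals to $S_a$, with $\eta$ future timelike and $\nu$ pointing into $\doc$. The charges in \eqref{W} are
\be \label{charges}
Q_a=\frac{1}{4\pi}\int_{S_a}F(\nu,\eta), \qquad J_a=\frac{1}{8\pi}\int_{S_a}\Big[\tilde g(\tilde\nabla_\nu m,\eta)-2\psi_mF(\nu,\eta)\Big] .
\ee
They do not depend on the choice of $\eta$ and $\nu$.

We begin by deforming $\Sigma_0$ to a maximal slice. The flow of $\xi$ identifies $\doc$ with $\mathbb{R}\times(\Sigma_0\setminus S)$, and
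\be
\tilde g=-N_0^2\td t^2+\gamma_{ij}(\td x^i+\beta_0^i\td t)(\td x^j+\beta_0^j\td t),
\ee
where $N_0>0$ away from $S$. Let $D$ be the connection of $\gamma$. We call a function $u(x)$ \emph{admissible} if $1+\beta_0\cdot Du>N_0|Du|$. This says that $t-u$ has timelike gradient and increases to the future. The mean curvature $H[u]$ of the graph $t=u$ is the divergence of its future unit normal $\eta$, which gives
\be \label{MC}
N_0H[u]=D_i\big(P^i(x,Du)\big), \qquad P^i=-\frac{\partial L}{\partial\zeta_i}, \qquad L(x,\zeta)=\sqrt{(1+\beta_0\cdot\zeta)^2-N_0^2|\zeta|^2}.
\ee
Here $P^i=N_0\eta^i$, and the lapse of the graph is $N=-\tilde g(\xi,\eta)=N_0/L$. The function $L$ is concave in $\zeta$, so $H[u]\leq H[w]$ at any interior maximum of $u-w$. This is the comparison principle used below. Moreover $-\partial_\zeta^2L\geq (N_0^2\gamma^{-1}-\beta_0\otimes\beta_0)/L$. We may therefore fix $r_1$ such that, for $r\geq r_1$, admissibility implies $|\zeta|\leq2$ and $L$ is uniformly concave.

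\begin{lemma}\label{lem:max}
There is a $G$-invariant admissible function $u=O(r^{-k+1/2})$ whose graph, together with $S$, is a smooth spacelike hypersurface $\Sigma$ with boundary $S$ and zero mean curvature.
\end{lemma}

\begin{proof}
Let $H_0=H[0]=O(r^{-k-2})$, regarded also as a $t$-independent function on $\doc$. Near $S_a$ we use normal coordinates $(T,X,y)$ about $S_a$, with $\Sigma_0$ tangent to $T=0$ and $\chi_a=\kappa_a(X\partial_T+T\partial_X)$. A smooth $G$-invariant function on $\Sigma_0$, such as $H_0$ or $N_0$, becomes a smooth function of $\sqrt{X^2-T^2}$ and $y$. It therefore has bounded gradient near $S$ on any slab $|t|\leq C$, since $|T|/X$ stays away from $1$ there.

For large $\varrho$ and $\lambda\in[0,1]$ consider the problem
\be \label{Dir}
H[u]=\lambda H_0 \quad \text{on } \Sigma_0\setminus\{r>\varrho\}, \qquad u=0 \quad \text{at } r=\varrho .
\ee
By a solution we mean a bounded, $G$-invariant, admissible $u$ whose graph, together with $S$, is a $C^{2,1/2}$ spacelike hypersurface with boundary. Such a graph is smooth away from $S$. For $\lambda=1$ we have the solution $u=0$.

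\emph{Step 1: $|u|\leq C_0$, with $C_0$ independent of $\lambda$ and $\varrho$.} Fix $x_0$ in the asymptotic end and a compact set $\mathcal{K}\subset\Sigma_0\setminus S$. By the definition of $\doc$ and compactness, there is a constant $C$ such that, for each $x\in\mathcal{K}$, future timelike curves run from $(-C,x_0)$ to $(0,x)$ and from $(0,x)$ to $(C,x_0)$. These curves may be taken in a fixed compact set. As $t-u$ increases along them, $|u(x)-u(x_0)|\leq C$ on $\mathcal{K}$ once $\varrho$ is large.

We extend this bound to $S_a$ using a barrier. For $G$-invariant functions we may replace $\beta_0$ in \eqref{MC} by $\hat\beta=\beta_0+\Omega_a\cdot m$. This is the tangential part of the boost $\chi_a$, so it vanishes to second order on $S_a$, while $|DN_0|=\kappa_a$ there. For $w=w(N_0)$ put $z=N_0w'$ and $b=\hat\beta\cdot DN_0/N_0$. Then $P=N_0Y(x,z)$ and
\be
Y=\frac{z\,DN_0-(1+zb)\hat\beta/N_0}{\sqrt{(1+zb)^2-z^2|DN_0|^2}}, \qquad H[w]=\frac{Y\cdot DN_0}{N_0}+\mathrm{div}_xY+z'\,\partial_zY\cdot DN_0 .
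\ee
For small $N_0$ and $|z|$, the field $Y$ is smooth and $\partial_zY\cdot DN_0\geq\kappa_a^2/2$. At $z=0$ we have $Y\cdot DN_0=-b$, and $|b|\leq CN_0$. Take $w=-\epsilon\log N_0-\Lambda N_0$, so that $z=-\epsilon-\Lambda N_0<0$. As long as $N_0$ and $|z|$ are small, we get $H[w]\leq C-\Lambda\kappa_a^2/2$ with $C$ independent of $\epsilon$ and $\Lambda$. Fix $\Lambda$ large and then $\delta$ small, so that $H[w]<-\sup|H_0|$ on $0<N_0\leq\delta$ for all small $\epsilon>0$. In this collar $u-w$ has no interior maximum and tends to $-\infty$ at $S_a$. Letting $\epsilon\to0$ gives $u\leq\max_{N_0=\delta}u+\Lambda\delta$ there. The barrier $-w$ gives the corresponding lower bound. Thus the oscillation of $u$ on $\Sigma_0\setminus\{r>2r_1\}$ is uniformly bounded.

Next multiply $N_0(H[u]-H_0)$ by $u$ and integrate by parts:
\be \label{energy}
\int\big(P(x,Du)-P(x,0)\big)\cdot Du=(1-\lambda)\int N_0H_0u .
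\ee
There is no contribution from $S$, because $P\cdot DN_0=N_0\,\eta(N_0)$ tends to zero there. By concavity the left side is at least $c\,\mathcal{E}^2$, where $c>0$ and $\mathcal{E}=\|Du\|_{L^2(r>r_1)}$. Extend $u$ by zero. The Sobolev inequality bounds its $L^{2(k+2)/k}$ norm on $r>r_1$ by $C\mathcal{E}$. The oscillation bound then gives $|u|\leq C(1+\mathcal{E})$ on $\Sigma_0\setminus\{r>2r_1\}$. Since $H_0\in L^q$ for every $q>1$, equation \eqref{energy} yields $\mathcal{E}^2\leq C(1+\mathcal{E})$, so $\mathcal{E}$ is bounded. On $r>r_1$ we have $|Du|\leq2$, so the integral bound on $u$ implies a pointwise one. This proves the claim.

\emph{Step 2: the graph is uniformly spacelike.} Let $Z$ be the future unit normal to the level sets of $\tau$, and put $\theta=-\tilde g(\eta,Z)\geq1$. We bound $\theta$ for fixed large $\varrho$, uniformly in $\lambda$. The graph lies between the hypersurfaces $t=\pm C_0$, which are spacelike up to $S$, so $\theta$ is bounded on $S$. On $\varrho/2\leq r\leq\varrho$ we have
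\be
H\big[\pm\tfrac12(\varrho-r)\big]=\mp\frac{k+1}{\sqrt3\,r}+O(r^{-k-1}).
\ee
For large $\varrho$, comparison gives $|u|\leq\frac12(\varrho-r)$ there. This bounds $\theta$, and gives $N\leq2$, at $r=\varrho$.

In the interior we follow Bartnik~\cite{Bar}. Let $\nabla$ and $\Delta$ be the connection and Laplacian of the graph, $e_i$ an orthonormal frame, $K_{ij}=\tilde g(\tilde\nabla_{e_i}\eta,e_j)$ and $Z^\top=Z-\theta\eta$. Differentiating and using the Codazzi equation,
\begin{align}
\nabla_i\theta&=-K(e_i,Z^\top)-\tilde g(\eta,\tilde\nabla_{e_i}Z), \\
\Delta\theta&=\theta|K|^2-Z^\top(H)-\Ric(\eta,Z^\top)-2K^{ij}\tilde g(\tilde\nabla_{e_i}Z,e_j)-\tilde g\big(\eta,\tilde\nabla^2_{e_i,e_i}Z+H\tilde\nabla_\eta Z\big).
\end{align}
The graph lies in a fixed compact set, on which $\lambda H_0$ and its gradient are bounded. The components of $\eta$ and $e_i$ are bounded by $C\theta$, and $|Z^\top|^2=\theta^2-1$. Hence
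\be
|\nabla\theta|\leq\theta\|K\|+C\theta^2, \qquad \Delta\theta\geq\theta|K|^2-C(\theta^2|K|+\theta^3),
\ee
where $\|K\|$ is the operator norm. Cauchy-Schwarz applied to the eigenvalues gives $|K|^2\geq\frac{n}{n-1}\|K\|^2-H^2$. Combining these inequalities,
\be
\Delta\log\theta\geq\frac{|\nabla\log\theta|^2}{2(n-1)}-C\theta^2 .
\ee
Also $|\nabla\tau|^2\geq c(\theta^2-1)$ and $\Delta\tau\geq-C\theta^2$. At an interior maximum of $\log\theta+\Gamma\tau$, with $\Gamma>0$ constant, it follows that $\Gamma^2(\theta^2-1)\leq C(1+\Gamma)\theta^2$. For large $\Gamma$ this forces $\theta\leq2$ at that point. So $\theta$ is bounded in terms of its boundary values.

\emph{Step 3: problem \eqref{Dir} is solvable for $\lambda=0$.} In smooth local spacetime coordinates the hypersurface is a graph. Near $S$ it is $T=f(X,y)$ with $f(0,y)=0$. By Steps 1 and 2 these local graphs solve uniformly elliptic quasilinear equations with uniformly Lipschitz right hand sides. They are therefore bounded in $C^{2,1/2}$ up to the boundary~\cite[Chapters 6 and 13]{GT}. The linearisation of $H-\lambda H_0$ under normal variations is
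\be
\mathcal{J}=\Delta-|K|^2-\Ric(\eta,\eta)-\lambda\,\eta(H_0),
\ee
whose zeroth order coefficient is bounded. The equation is invariant under the flow of $\xi$, so $\mathcal{J}N=0$.

On a limit of solutions we have $N\geq0$, and $N>0$ at $r=\varrho$. The strong maximum principle gives $N>0$ away from $S$. The limit is thus transverse to $\xi$ and is again an admissible graph. Hence the set of $\lambda$ for which \eqref{Dir} is solvable is closed.

For openness, let $h>0$ be the first Dirichlet eigenfunction of $-\mathcal{J}$, with eigenvalue $\lambda_1$. Green's identity and the Hopf lemma give $\lambda_1\int Nh=\int_{r=\varrho}N|\nabla h|>0$, so the linearised Dirichlet problem is invertible. Near $S$, the function $H_0$ is smooth in $(T/X,X,y)$, and $f\mapsto f/X$ is bounded from $C^{2,1/2}$ to $C^{1,1/2}$ when $f(0,y)=0$. Thus $H-\lambda H_0\in C^{0,1/2}$ depends smoothly on the hypersurface, and the implicit function theorem applies within the $G$-invariant class. Nearby hypersurfaces remain admissible graphs: this is an open condition away from $S$, and it is automatic near $S_a$, where $\chi_a$ is timelike. So \eqref{Dir} is solvable for all $\lambda\in[0,1]$. For $\lambda=0$ the equation has smooth coefficients, and the hypersurface is smooth up to $S$.

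\emph{Step 4: the limit $\varrho\to\infty$.} The field equations imply $\Ric(\eta,\eta)\geq0$. For $\lambda=0$ the lapse is therefore subharmonic, and its boundary values give $N\leq2$. Thus $L\geq N_0/2$, so the graphs are uniformly spacelike on $r\geq r_1$, independently of $\varrho$. The interior estimate of Step 2, applied on $\Sigma_0\setminus\{r>r_1\}$, gives the same on the remainder. A subsequence now converges smoothly on compact sets, up to $S$, to a maximal hypersurface. It is an admissible graph, as in Step 3.

Finally, let $w=C_0(r_2/r)^{k-1/2}$ with $C_0\geq1$. Its flat Laplacian is $-\frac12(k-\frac12)w/r^2$. For large $r_2$ this term dominates in \eqref{MC}, so $H[w]<0<H[-w]$ on $r\geq r_2$. Comparison gives $|u|\leq w$ there for every $\varrho$. Interior elliptic estimates on rescaled annuli give the decay of the derivatives.
\end{proof}

From now on we work on $\Sigma$, with induced metric $g$, scalar curvature $R$ and extrinsic curvature $K$. Write $\xi=N\eta+\beta$ and $E_i=F(e_i,\eta)$. Let $B$ be the pull-back of $F$, with $|B|^2=B_{ij}B^{ij}$. We have $N>0$ in the interior. On $S_a$ we have $N=0$, $\partial_\nu N=\kappa_a$ and $\beta=-\Omega_a\cdot m$. By \eqref{AF} and Lemma \ref{lem:max},
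\be \label{asymp}
g_{ij}=\Big(1+\frac{2\mu}{kr^k}\Big)\delta_{ij}+O(r^{-k-1}), \qquad N=1-\frac{\mu}{r^k}+O(r^{-k-1}),
\ee
while $\beta=O(r^{-k-1/2})$ and $K=O(r^{-k-3/2})$. It is convenient to define
\be
e=|K|^2+2|E|^2, \qquad \sigma=|K|^2+\Ric(\eta,\eta)=\frac{k\,e+|K|^2+|B|^2}{k+1}.
\ee
As $K$ is traceless, the constraint equations read
\be \label{constr}
R=e+|B|^2, \qquad \nabla^iK_{ij}=-2B_{ji}E^i, \qquad \nabla^iE_i=0 .
\ee
Killing's equation, the definition of $\psi$ and the equation $\mathcal{J}N=0$ give, respectively,
\be \label{stat}
\nabla_{(i}\beta_{j)}=-NK_{ij}, \qquad \nabla_j\psi=-NE_j+\beta^iB_{ij}, \qquad \Delta N=\sigma N .
\ee
The next lemma is the identity of Sudarsky and Wald, together with the resulting mass formula, for arbitrary dimension and magnetic flux.

\begin{lemma}\label{lem:SW}
With the convention that $W=0$ if $S$ is empty,
\begin{gather}
\int_\Sigma Ne=8\pi W, \label{SW}\\
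M=\frac{k+1}{k}\sum_a\frac{\kappa_a|S_a|}{8\pi}+W+\frac{1}{8\pi k}\int_\Sigma N\big(|K|^2+|B|^2\big). \label{Smarr}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{constr} and \eqref{stat},
\be
\nabla^i(K_{ij}\beta^j)=-N|K|^2-2B(\beta,E), \qquad \nabla^i(2\psi E_i)=-2N|E|^2+2B(\beta,E).
\ee
The magnetic field cancels in the sum, leaving
\be \label{div}
\nabla^i\big(K_{ij}\beta^j+2\psi E_i\big)=-Ne .
\ee
The vector field on the left is $O(r^{-2k-1})$, so it has no flux at infinity. On $S_a$ we have $\psi=\Phi_a-\Omega_a\cdot\psi_m$. Also $K(\nu,m)=-\tilde g(\tilde\nabla_\nu m,\eta)$, because $m$ is tangent to $\Sigma$. Hence
\be
\int_\Sigma Ne=\sum_a\int_{S_a}\big[K(\nu,\beta)+2\psi E(\nu)\big]=8\pi\sum_a(\Omega_a\cdot J_a+\Phi_aQ_a).
\ee
Integrating $\Delta N=\sigma N$ gives $k\omega\mu=\sum_a\kappa_a|S_a|+\int_\Sigma N\sigma$. Substituting for $\sigma$ and using \eqref{SW} gives \eqref{Smarr}.
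\end{proof}

\begin{remark}
The same calculation shows that $K_{ij}m^j+2\psi_mE_i$ is divergence free. Thus $\sum_aJ_a$ equals the angular momentum $J$ measured at infinity, just as $\sum_aQ_a$ equals the total charge $Q$. For a connected horizon, $W=\Omega\cdot J+\Phi Q$.
\end{remark}

Equation \eqref{SW} controls $K$ and $E$ but says nothing about $B$. For this we need the positive mass theorem of Schoen and Yau~\cite{SY}. We use the following version, proved in all dimensions and without a spin assumption by Brendle and Wang~\cite[Corollary 1.6]{BrW}. Suppose a complete Riemannian manifold of dimension $k+2$ has positive scalar curvature, and has an end on which the metric is $(1+A r^{-k})\delta+O(r^{-k-\epsilon})$ for some $\epsilon>0$. Then $A>0$.

Set $\alpha=k/(4(k+1))$, and let $q=O(r^{-2k-2})$ be a smooth non-negative function on $\Sigma$. By standard linear theory there are unique functions $p$ and $v$, tending to $1$ at infinity, such that
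\be \label{pv}
\Delta p=qp, \quad \partial_\nu p|_S=0, \qquad\qquad \Delta v=qv, \quad v|_S=0 .
\ee
They have expansions $p=1-\mu_pr^{-k}+O(r^{-k-1/2})$ and $v=1-\mu_vr^{-k}+O(r^{-k-1/2})$. The maximum principle gives $0\leq v\leq p\leq1$. If $S$ is empty then $p=v$. The following is a variant of Bray's inequality, which is the case $q=0$.

\begin{lemma}\label{lem:cap}
If $q\leq\alpha R$, then $\mu\geq\mu_p+\mu_v$.
\end{lemma}

\begin{proof}
Choose a smooth, rapidly decaying $h>0$. Let $p_1>0$ solve $\Delta p_1=qp_1-h$ with the same boundary conditions as $p$. If $S$ is non-empty, double $\Sigma$ across it, extending $g$, $q$, $h$, $p$ and $p_1$ evenly and $v$ oddly. Since $S$ is totally geodesic, the doubled metric is $C^2$ in Gaussian normal coordinates. The functions $p$ and $p_1$ are $C^2$ by the Neumann condition. So is $v$, because \eqref{pv} implies $\partial_\nu^2v=0$ on $S$. For $0<\epsilon<1$ put
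\be
U=\tfrac12(1-\epsilon)(p+v)+\epsilon p_1>0 .
\ee
This tends to $1$ in the original end and to $\epsilon$ in the reflected end, if there is one. The metric $U^{4/k}g$ is therefore complete. Its scalar curvature is
\be
\alpha^{-1}U^{-1-4/k}(\alpha RU-\Delta U)=\alpha^{-1}U^{-1-4/k}\big[(\alpha R-q)U+\epsilon h\big]>0 ,
\ee
and this inequality survives a $C^2$-small smoothing near $S$. As $\epsilon\to0$, the coefficient $A$ of the original end tends to $2(\mu-\mu_p-\mu_v)/k$. The positive mass theorem gives the result.
\end{proof}

We now choose $q$ so that $v$ can be compared with the lapse.

\begin{lemma}\label{lem:mag}
Let $s=\min(k/4,1)$. Then
\be \label{mag}
\int_\Sigma N\big[s-(1-s)N\big]|B|^2\leq4\pi(n-1)W .
\ee
In particular, if $W=0$ then $K$, $E$ and $B$ all vanish.
\end{lemma}

\begin{proof}
Take
\be
q=\alpha e+\frac{s|B|^2}{k+1}.
\ee
Since $s\leq k/4$ we have $q\leq\alpha R$. Since $s\leq1$ and $|K|^2\leq e$ we have
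\be \label{sigmaq}
0\leq\sigma-q\leq(1-\alpha)e+\frac{(1-s)|B|^2}{k+1}.
\ee
In particular $(\Delta-q)N\geq0$, so the maximum principle gives
\be \label{order}
0\leq N\leq v\leq p\leq1 .
\ee
Now integrate $\Delta p$ and $v\Delta N-N\Delta v$ over $\Sigma$. Neither has a boundary term on $S$. By \eqref{asymp} and Lemma \ref{lem:cap},
\be
\int_\Sigma qp=k\omega\mu_p\leq k\omega(\mu-\mu_v)=\int_\Sigma(\sigma-q)Nv .
\ee
Using \eqref{sigmaq} and then \eqref{order}, we obtain
\be
\frac{1}{k+1}\int_\Sigma\big[sp-(1-s)Nv\big]|B|^2\leq\int_\Sigma\big[(1-\alpha)Nv-\alpha p\big]e\leq(1-2\alpha)\int_\Sigma Ne .
\ee
For $n\geq5$ we have $s\geq\frac12$, so $s-(1-s)N\geq0$. Therefore
\be
sp-(1-s)Nv\geq v\big[s-(1-s)N\big]\geq N\big[s-(1-s)N\big].
\ee
As $(k+1)(1-2\alpha)=(n-1)/2$, the bound \eqref{mag} follows from \eqref{SW}.

Suppose $W=0$. Then $K=0$ and $E=0$ by \eqref{SW}. By the strong maximum principle, either $N<1$ everywhere or $N\equiv1$. In the first case the weight in \eqref{mag} is positive in the interior, so $B=0$. In the second case $\sigma=0$, so again $B=0$.
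\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}]
Whenever $K=0$, equation \eqref{stat} shows that $\beta$ is a Killing field of $g$. It decays in an asymptotically flat end, so it vanishes. The metric on $\doc$ is then static, $\tilde g=-N^2\td t^2+g$, with $t$ now measured from $\Sigma$.

If there is no horizon then $W=0$, so the solution is static with $F=0$ by Lemma \ref{lem:mag}. The lapse is harmonic, hence $N\equiv1$, and so $g$ is Ricci flat. It is also complete and asymptotically Euclidean, so $(\Sigma,g)$ is Euclidean space by Bishop-Gromov volume comparison. This proves Theorem \ref{thm1}.

For a black hole, $W\geq0$ by \eqref{SW}. If $W=0$, Lemma \ref{lem:mag} gives an asymptotically flat static vacuum solution whose lapse is positive in the interior and vanishes on a non-degenerate horizon. The only such solution is Schwarzschild~\cite{Hwang, GIS1}. The converse is clear, and this proves Theorem \ref{thm2}.

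The bound \eqref{lower} follows from \eqref{Smarr}, with equality exactly when $K=0$ and $B=0$. In that case the solution is static and purely electric with a non-degenerate horizon, so it is Reissner-Nordstr\"om~\cite{GIS2, KL}. Conversely, equality in \eqref{lower} is the Smarr relation of that family. For $n\geq6$ the weight in \eqref{mag} is at least $(2s-1)N$, and $2s-1>0$. Together with $\int_\Sigma N|K|^2\leq8\pi W$, equation \eqref{Smarr} gives \eqref{upper} with
\be
c_n=1+\frac1k+\frac{k+2}{2k(2s-1)} .
\ee
Setting $s=3/4$ for $n=6$, and $s=1$ for $n\geq7$, completes the proof of Theorem \ref{thm3}.
\end{proof}

\begin{remark}
Theorem \ref{thm1} also follows from Lemmas \ref{lem:max} and \ref{lem:SW}, which show that a soliton is static, together with the static theorem of~\cite{KL}.
\end{remark}

The argument also shows how the solitons of supergravity escape Theorem \ref{thm1}. Consider Maxwell fields $F^I$ and neutral scalars $\varphi$ with Lagrangian
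\be \label{general}
\Big(\tilde R-2\langle\partial_\mu\varphi,\partial^\mu\varphi\rangle-\mathcal{N}_{IJ}(\varphi)F^I_{\mu\nu}F^{J\mu\nu}\Big)\tilde\star1+C_{I_0I_1\dots I_l}\,A^{I_0}\wedge F^{I_1}\wedge\dots\wedge F^{I_l} .
\ee
The target metric $\langle\cdot,\cdot\rangle$ and the matrix $\mathcal{N}_{IJ}$ are positive definite. The last term has constant coefficients and is present only if $n=2l+1$. We assume (A1) and (A2) with $S$ empty, where the conditions on $F$ apply to each $F^I$, and we require $\xi(\varphi)=0$ and $\varphi=\varphi_\infty+O(r^{-k})$. The null and timelike convergence conditions still hold. The potentials $\psi^I$ therefore exist, and Lemma \ref{lem:max} applies without change. The Gauss law on $\Sigma$ becomes $\nabla^i(\mathcal{N}_{IJ}E^J_i)=\rho_I$, where $\rho_I$ is a constant multiple of $C_{II_1\dots I_l}\star_g(B^{I_1}\wedge\dots\wedge B^{I_l})$.

\begin{theorem}\label{thm4}
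An asymptotically flat, stationary solution of the theory \eqref{general}, with $n\geq5$ and no horizon, is either Minkowski spacetime or satisfies $\int_\Sigma\psi^I\rho_I>0$. In particular, there are no solitons if the Chern-Simons term is absent.
\end{theorem}

\begin{proof}
Let $\Pi=\eta(\varphi)$, so that $N\Pi+\beta\cdot\nabla\varphi=0$, and contract the indices $I,J$ with $\mathcal{N}_{IJ}$. The momentum constraint gains the term $2\langle\Pi,\nabla_j\varphi\rangle$. The calculation leading to \eqref{SW} now gives
\be
\int_\Sigma N\big(|K|^2+2|E|^2+2|\Pi|^2\big)=2\int_\Sigma\psi^I\rho_I .
\ee
If the right side is not positive, then $K$, $E^I$ and $\Pi$ vanish. In that case $\sigma=|B|^2/(k+1)$ and $R=|B|^2+2|\nabla\varphi|^2\geq|B|^2$. The proof of Lemma \ref{lem:mag} applies with $e=0$ and gives $B^I=0$. As before, $N\equiv1$ and $\beta=0$. The Einstein equations then give $R_{ij}=2\langle\nabla_i\varphi,\nabla_j\varphi\rangle\geq0$, so $(\Sigma,g)$ is Euclidean space by volume comparison.
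\end{proof}

\begin{remark}
The static classification of~\cite{KL} was extended there to $n=5$ Einstein-Maxwell-Chern-Simons theory when the electric field vanishes. This restriction is unnecessary, in any dimension $n=2l+1\geq5$. On a static slice the momentum constraint reads $i_EB=0$. The top form $B^{\wedge l}$ therefore vanishes on the closure of $\{E\neq0\}$. On the complement it vanishes by the Gauss law. Hence $\nabla^iE_i=0$ everywhere. The proof in~\cite{KL} that $B=0$ uses only this equation and the Einstein equations, so it still applies. Once $B=0$, the Chern-Simons term drops out of the field equations.
\end{remark}

Some questions about black holes remain open. Theorem \ref{thm2} does not decide whether a non-rotating black hole can carry electric charge and magnetic flux together; by~\cite{KL} such a solution could not be static. In five dimensions the weight in \eqref{mag} is $\frac12N(1-N)$, which degenerates at infinity, and we do not know whether a bound of the form \eqref{upper} holds. Finally, an extension to degenerate horizons would require a version of Lemma \ref{lem:max} for slices with cylindrical ends.

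\begin{thebibliography}{99}

\bibitem{Lich} A.~Lichnerowicz, \emph{Th\'eories relativistes de la gravitation et de l'\'electromagn\'etisme}, Masson, Paris (1955).

\bibitem{BW} I.~Bena and N.~P.~Warner, ``Black holes, black rings and their microstates,'' Lect. Notes Phys. {\bf 755} (2008) 1.

\bibitem{GW} G.~W.~Gibbons and N.~P.~Warner, ``Global structure of five-dimensional fuzzballs,'' Class. Quant. Grav. {\bf 31} (2014) 025016.

\bibitem{KLfirst} H.~K.~Kunduri and J.~Lucietti, ``The first law of soliton and black hole mechanics in five dimensions,'' Class. Quant. Grav. {\bf 31} (2014) 032001, arXiv:1310.4810.

\bibitem{SOS} T.~Shiromizu, S.~Ohashi and R.~Suzuki, ``A no-go on strictly stationary spacetimes in four/higher dimensions,'' Phys. Rev. D {\bf 86} (2012) 064041.

\bibitem{KL} H.~K.~Kunduri and J.~Lucietti, ``No static bubbling spacetimes in higher dimensional Einstein-Maxwell theory,'' Class. Quant. Grav. {\bf 35} (2018) 054003, arXiv:1712.02668.

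\bibitem{GIS2} G.~W.~Gibbons, D.~Ida and T.~Shiromizu, ``Uniqueness of (dilatonic) charged black holes and black $p$-branes in higher dimensions,'' Phys. Rev. D {\bf 66} (2002) 044010.

\bibitem{Luc} J.~Lucietti, ``All higher-dimensional Majumdar-Papapetrou black holes,'' Ann. Henri Poincar\'e {\bf 22} (2021) 2437.

\bibitem{AKK} A.~Alaee, M.~Khuri and H.~Kunduri, ``Existence and uniqueness of stationary solutions in 5-dimensional minimal supergravity,'' arXiv:1904.12425.

\bibitem{Emp} R.~Emparan, ``Rotating circular strings, and infinite non-uniqueness of black rings,'' JHEP {\bf 03} (2004) 064.

\bibitem{CW} P.~T.~Chru\'sciel and R.~M.~Wald, ``Maximal hypersurfaces in stationary asymptotically flat spacetimes,'' Commun. Math. Phys. {\bf 163} (1994) 561, arXiv:gr-qc/9304009.

\bibitem{Bar} R.~Bartnik, ``Existence of maximal surfaces in asymptotically flat spacetimes,'' Commun. Math. Phys. {\bf 94} (1984) 155.

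\bibitem{SW1} D.~Sudarsky and R.~M.~Wald, ``Extrema of mass, stationarity, and staticity, and solutions to the Einstein-Yang-Mills equations,'' Phys. Rev. D {\bf 46} (1992) 1453.

\bibitem{SW2} D.~Sudarsky and R.~M.~Wald, ``Mass formulas for stationary Einstein-Yang-Mills black holes and a simple proof of two staticity theorems,'' Phys. Rev. D {\bf 47} (1993) R5209, arXiv:gr-qc/9305023.

\bibitem{Rog} M.~Rogatko, ``Staticity theorem for higher dimensional generalized Einstein-Maxwell system,'' Phys. Rev. D {\bf 71} (2005) 024031, arXiv:hep-th/0501216.

\bibitem{BM} G.~L.~Bunting and A.~K.~M.~Masood-ul-Alam, ``Nonexistence of multiple black holes in asymptotically Euclidean static vacuum space-time,'' Gen. Rel. Grav. {\bf 19} (1987) 147.

\bibitem{Bray} H.~L.~Bray, ``Proof of the Riemannian Penrose inequality using the positive mass theorem,'' J. Diff. Geom. {\bf 59} (2001) 177.

\bibitem{Miao} P.~Miao, ``A remark on boundary effects in static vacuum initial data sets,'' Class. Quant. Grav. {\bf 22} (2005) L53.

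\bibitem{HLLZ} Y.~Huang, J.~Li, J.~Li and X.-P.~Zhu, ``Nonexistence of smooth stationary vacuum multi-black-hole configurations,'' arXiv:2612.44998.

\bibitem{HIW} S.~Hollands, A.~Ishibashi and R.~M.~Wald, ``A higher dimensional stationary rotating black hole must be axisymmetric,'' Commun. Math. Phys. {\bf 271} (2007) 699.

\bibitem{Gal} G.~J.~Galloway, ``On the topology of the domain of outer communication,'' Class. Quant. Grav. {\bf 12} (1995) L99.

\bibitem{CGS} P.~T.~Chru\'sciel, G.~J.~Galloway and D.~Solis, ``Topological censorship for Kaluza-Klein space-times,'' Ann. Henri Poincar\'e {\bf 10} (2009) 893.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd edition, Springer (1983).

\bibitem{SY} R.~Schoen and S.-T.~Yau, ``On the proof of the positive mass conjecture in general relativity,'' Commun. Math. Phys. {\bf 65} (1979) 45.

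\bibitem{BrW} S.~Brendle and Y.~Wang, ``A dimension descent scheme for the positive mass theorem in arbitrary dimension,'' arXiv:2604.08473.

\bibitem{Hwang} S.~Hwang, ``A rigidity theorem for Ricci flat metrics,'' Geom. Dedicata {\bf 71} (1998) 5.

\bibitem{GIS1} G.~W.~Gibbons, D.~Ida and T.~Shiromizu, ``Uniqueness and non-uniqueness of static vacuum black holes in higher dimensions,'' Prog. Theor. Phys. Suppl. {\bf 148} (2003) 284.

\end{thebibliography}

\end{document}
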